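\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathtools}

\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}[corollary]{Theorem}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The exact threshold for chromatic zeros near the negative real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $\Delta\geq 3$ we determine where the chromatic zeros of graphs of maximum degree at most $\Delta$ accumulate on the negative real axis: a number $q<0$ is a limit of such zeros if and only if $q\geq 2-\Delta$. Zero-free neighbourhoods were previously known for $q<-4.25\Delta$. The same threshold holds for the Tutte polynomial with $0\leq y\leq 1$. In particular, the forest generating function has a zero-free region containing $[0,\frac{1}{\Delta-2})$, which is best possible.

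Sokal conjectured that no chromatic zero has real part greater than $\Delta$. Although our first result suggests a mirror image of this conjecture, we prove that the mirror image is false: there is a constant $c>0$ such that, for all large $\Delta$, some graph of maximum degree at most $\Delta$ has a chromatic zero with real part less than $-(1+c)\Delta$.

The first result comes from coupling Whitney's broken-circuit-free forests with bond percolation, and the second from a singularity of Mayer's virial series.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite simple graph. For $S\subseteq E$, let $r(S)$ be $|V|$ minus the number of components of $(V,S)$. The chromatic polynomial of $G$ is
\[
\chi_G(q)=\sum_{S\subseteq E}(-1)^{|S|}q^{|V|-r(S)},
\]
and its complex zeros are called \emph{chromatic zeros}. We write $\mathcal Z_\Delta$ for the set of all chromatic zeros of all graphs of maximum degree at most $\Delta$.

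Sokal~\cite{Sok01} proved that $\mathcal Z_\Delta$ lies in the disc $|q|\leq 7.97\Delta$. The constant was lowered to $6.91$ by Fern\'andez and Procacci~\cite{FP08}, to $5.94$ by Jenssen, Patel and Regts~\cite{JPR24}, and to $4.25$ by Bencs and Regts~\cite{BR25}. These bounds are far from the known examples, the best of which are complete bipartite graphs with zeros of modulus about $1.59\Delta$ (see~\cite{BR25}). What one would like to know is the actual shape of $\mathcal Z_\Delta$. Of special interest are the real points of its closure, since these are the possible locations of phase transitions in the sense of Lee and Yang. On the positive side, Sokal conjectured that $\re q\leq\Delta$ for all $q\in\mathcal Z_\Delta$; see \cite[Conjecture 21]{Jac03} and \cite[Conjecture 9.5$''$]{Sok05}.

Our main result settles the question on the negative side, for every $\Delta\geq3$.

\begin{theorem}\label{thm:main}
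For every $\Delta\geq 3$,
\[
\overline{\mathcal Z_\Delta}\cap(-\infty,0]=[2-\Delta,\,0].
\]
This remains true if one vertex of each graph is allowed to have arbitrary degree, and also if we consider only graphs of girth at least $g$, for any fixed $g$.
\end{theorem}

No chromatic zero lies on the negative axis itself, so the theorem is about how closely non-real zeros can approach it. In contrast with Theorem~\ref{thm:main}, Sokal's conjecture fails if one vertex may have arbitrary degree~\cite{BHR23}.

We deduce Theorem~\ref{thm:main} from a quantitative statement about a larger family of polynomials. For $y\in[0,1]$ define, with the convention $0^0=1$,
\begin{equation}\label{eq:defF}
F_{G,y}(z)=\sum_{S\subseteq E}z^{r(S)}(y-1)^{|S|-r(S)} .
\end{equation}
The Tutte polynomial is $T_G(x,y)=(x-1)^{r(E)}F_{G,y}(1/(x-1))$. The polynomial $F_{G,1}$ is the generating function of the forests of $G$, and
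\begin{equation}\label{eq:chiF}
\chi_G(q)=q^{|V|}F_{G,0}(-1/q).
\end{equation}

\begin{theorem}\label{thm:tutte}
Let $\Delta\geq 3$, $y\in[0,1]$ and $z_0>0$.
\begin{itemize}
\item[(i)] Suppose that $z_0<\frac1{\Delta-2}$, and choose $\eps\in(0,1)$ with $(\Delta-1)\frac{z_0}{1+z_0}\leq 1-\eps$. If all vertices of $G$, with at most one exception, have degree at most $\Delta$, then
\[
F_{G,y}(z)\neq0\qquad\text{whenever}\qquad |z-z_0|\leq\frac{\eps^3}{50(\Delta-1)} .
\]
\item[(ii)] Suppose that $z_0\geq\frac1{\Delta-2}$. Then for every $g$, every neighbourhood of $z_0$ contains a zero of $F_{G,y}$ for some graph $G$ of maximum degree at most $\Delta$ and girth at least $g$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is the case $y=0$, by \eqref{eq:chiF} and the fact that $0\in\mathcal Z_\Delta$. The case $y=1$ answers a question of Jenssen, Patel and Regts~\cite{JPR24}. They proved that the forest generating function has no zeros in the disc $|z|\leq 1/(2\Delta)$, and asked whether a zero-free region can reach further along the positive axis. They also observed that, by work of Bencs and Csikv\'ari~\cite{BC22}, it cannot contain $[0,\frac1{\Delta-2}]$. Theorem~\ref{thm:tutte} shows that it can contain all of this interval except its right endpoint. The endpoint case $z_0=\frac1{\Delta-2}$ of part (ii) also follows from~\cite{BC22}, where the growth rate of $T_G(x,y)$ on regular graphs of large girth is computed.

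By part (i), $F_{G,0}$ has no zeros in a fixed neighbourhood of $[0,-1/q]$ when $q<2-\Delta$. Barvinok's interpolation method \cite[Section 2.2]{Bar16}, as implemented for bounded degree graphs by Patel and Regts~\cite{PR17}, therefore gives the following.

\begin{corollary}
For fixed $\Delta\geq3$ and rational $q<2-\Delta$, there is a deterministic fully polynomial time approximation scheme for $|\chi_G(q)|$ on graphs of maximum degree at most $\Delta$.
\end{corollary}

Chromatic zeros with negative real part have been known for some time~\cite{ST98}. In view of Theorem~\ref{thm:main} and Sokal's conjecture, it is natural to guess that their real parts are never much smaller than $-\Delta$. Our last result shows that this guess is wrong.

\begin{theorem}\label{thm:left}
There is a constant $c>0$ such that, for all sufficiently large $\Delta$, the set $\mathcal Z_\Delta$ contains a point $q$ with $\re q<-(1+c)\Delta$.
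\end{theorem}

So the zeros reach further to the left than they do along the real axis, by an amount linear in $\Delta$, and the zero-free region of Theorem~\ref{thm:main} cannot be enlarged to a half-plane. We should say plainly what we do not achieve. Sokal's conjecture remains open, and we do not determine the smallest disc containing $\mathcal Z_\Delta$.

\subsection{Approach}
As in~\cite{JPR24}, we start from Whitney's theorem~\cite{Whi32}, which says that $F_{G,0}$ counts broken-circuit-free forests. The proofs in~\cites{} \cite{Sok01,FP08,JPR24,BR25} bound sums over trees in absolute value, and such sums may diverge once $|z|$ exceeds roughly $1/(e\Delta)$. We use instead the fact that, for $z_0>0$, the forests carry a probability measure that is dominated by bond percolation with parameter $p=z_0/(1+z_0)$. For the arboreal gas this domination is standard; see for example~\cite{BCHS21}. Percolation is subcritical when $(\Delta-1)p<1$, and for $z_0=-1/q$ this says exactly that $q<2-\Delta$.

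We couple the measures on $G$ and $G-v$ so that they agree outside the percolation cluster of $v$. This is the disagreement percolation method of van den Berg and Maes~\cite{BM94}. The coupling gives an exact identity for the two partition functions at complex $z$, which we use in an induction. The general idea of deriving analyticity from a coupling is not ours: see Ott~\cite{Ott20} for the Ising model, and Shao and Shi~\cite{SS26} for the antiferromagnetic Potts model.

For Theorem~\ref{thm:left} we use the random graph $G(n,p)$ with $p$ small and fixed. Csikv\'ari, Frenkel, Hladk\'y and Hubai~\cite{CFHH17} showed that the moments of the rescaled chromatic zeros converge along convergent sequences of dense graphs. Here the limiting moments are, up to normalisation, Mayer's virial coefficients. It follows that a zero-free half-plane would yield a holomorphic inverse of a certain density function. We rule this out by passing to a scaling limit described by the Airy function.

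Section~\ref{sec:prelim} contains preliminaries on forests and percolation. We prove Theorem~\ref{thm:tutte} in Section~\ref{sec:main} and Theorem~\ref{thm:left} in Section~\ref{sec:left}, and we finish with some open questions.

\section{Preliminaries}\label{sec:prelim}
Throughout we write $D=\Delta-1$.

\subsection{Weighted forests}
Fix an ordering of $E$. Given a forest $A\subseteq E$, call an edge $e\notin A$ \emph{active} for $A$ if $A+e$ contains a cycle in which $e$ is the largest edge. Let $a(A)$ be the number of active edges. Set $W(A)=y^{a(A)}$ if $A$ is a forest, and $W(A)=0$ otherwise. When $y=0$, the function $W$ is the indicator of the broken-circuit-free sets, and part (a) below is Whitney's theorem. We write $V(A)$ for the set of endpoints of the edges in $A$.

\begin{lemma}\label{lem:weights}
Let $y\in[0,1]$.
\begin{itemize}
\item[(a)] $F_{G,y}(z)=\sum_{A\subseteq E}W(A)z^{|A|}$, whichever ordering is used.
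\item[(b)] $W(\emptyset)=1$, and $0\leq W(A+e)\leq W(A)$ for all $A$ and $e$.
\item[(c)] Suppose that the edges at a vertex $h$ are the largest in the ordering. If $V(A_1)\cap V(A_2)\subseteq\{h\}$, then $W(A_1\cup A_2)=W(A_1)W(A_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $S\subseteq E$, scan its edges in increasing order and keep each edge that does not close a cycle with those already kept. The outcome is a given forest $A$ precisely when $S$ consists of $A$ and some of the edges active for $A$. These sets $S$ contribute $z^{|A|}(1+(y-1))^{a(A)}$ to~\eqref{eq:defF}, which proves (a). For (b), note that if $A+e$ is a forest, then every edge active for $A$ is active for $A+e$.

In (c), the union is a forest if and only if $A_1$ and $A_2$ both are, so assume that they are. An edge active for some $A_i$ is active for the union, and no edge is active for both $A_1$ and $A_2$. Conversely, let $e$ be active for the union, and let $P$ be the path in $A_1\cup A_2$ joining its endpoints. If $P$ met both $A_1$ and $A_2$, then $h$ would be an interior vertex of $P$. The edges of $P$ at $h$ would then be larger than $e$, a contradiction. So $e$ is active for $A_1$ or for $A_2$, and $a(A_1\cup A_2)=a(A_1)+a(A_2)$.
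\end{proof}

\subsection{Percolation clusters}
In \emph{$p$-percolation} on a graph, each edge is open with probability $p$, independently of the others. The \emph{cluster} of $v$ is the set of vertices joined to $v$ by open paths. If the graph has maximum degree at most $\Delta$, then the size of this cluster is stochastically dominated by the size of the cluster of the root in the $\Delta$-regular tree. For a finite graph the tree may be truncated at a finite depth.

\begin{lemma}\label{lem:cluster}
Let $\Delta\geq3$, $\eps\in(0,1)$ and $0<Dp\leq 1-\eps$. Let $N+1$ be the size of the cluster of a given vertex in $p$-percolation on a finite graph of maximum degree at most $\Delta$. If $\kappa=1+\eps^2/10$ and $0\leq Dp\tau\leq\eps^3/50$, then
\[
\E\big[\big((1+\tau)^N-1\big)\kappa^N\big]\leq 1-1/\kappa .
\]
\end{lemma}

\begin{proof}
The expression in brackets increases with $N$, so we may replace the graph by the $\Delta$-regular tree truncated at some depth $k\geq 1$. For $a\geq0$ put $f(a)=\E(1+a/p)^N$. Decomposing the tree level by level gives
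\[
f(a)=(1+u_{k-1})^\Delta,\qquad\text{where}\qquad u_0=a,\quad u_{j+1}=(p+a)(1+u_j)^D-p .
\]
We claim that if $0\leq Da\leq\eps^2/8$, then for all $j$,
\begin{equation}\label{eq:uj}
0\leq Du_j\leq\eps/4\qquad\text{and}\qquad 0\leq \frac{du_j}{da}\leq \frac{2.1}{\eps}.
\end{equation}
This is clear for $j=0$, and the lower bounds are clear for all $j$. If \eqref{eq:uj} holds for $j$, then $(1+u_j)^D\leq e^{\eps/4}\leq\min\{1+\eps/4+\eps^2/16,\ 1.29\}$. Hence
\[
Du_{j+1}\leq(1-\eps)\Big(\frac\eps4+\frac{\eps^2}{16}\Big)+1.29\,\frac{\eps^2}{8}\leq\frac\eps4 .
\]
Moreover $D(p+a)e^{\eps/4}\leq(1-7\eps/8)/(1-\eps/4)\leq1-5\eps/8$, and so
\[
\frac{du_{j+1}}{da}\leq1.29+\Big(1-\frac{5\eps}8\Big)\frac{2.1}\eps\leq\frac{2.1}\eps .
\]
This proves \eqref{eq:uj}. Since $\Delta\leq 3D/2$, it follows that $f'(a)\leq 4.1D/\eps$ in this range.

The expectation in the lemma is $f(a_2)-f(a_1)$, where $a_1=p(\kappa-1)$ and $a_2=a_1+p\tau\kappa$. We have $D(a_2-a_1)\leq0.022\,\eps^3$, and therefore $Da_2\leq 0.122\,\eps^2\leq\eps^2/8$. We conclude that
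\[
f(a_2)-f(a_1)\leq 4.1\cdot0.022\,\eps^2\leq\eps^2/11\leq1-1/\kappa .\qedhere
\]
\end{proof}

The next lemma will be used above the percolation threshold.

\begin{lemma}\label{lem:super}
Let $\Delta\geq 3$ and $1/D<t<1$. There are $\gamma>0$ and $g_0$ such that, in $t$-percolation on any $\Delta$-regular graph with $n$ vertices and girth at least $g_0$, the open edges form a forest with probability at most $e^{-\gamma n}$.
\end{lemma}

\begin{proof}
For an integer $R\geq1$, call a vertex \emph{branching} if it is the start of three open paths of length $R$ with distinct first edges. Let $T$ be the number of branching vertices.

Suppose first that the open edges form a forest. Repeatedly delete, in rounds, all vertices of degree at most one. At the start of each of the first $R$ rounds, every branching vertex still has degree at least three. A forest has at least as many leaves as vertices of degree at least three, so each of these rounds deletes at least $T$ vertices. Thus $T\leq n/R$.

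Let $\theta>0$ be the survival probability of the branching process with offspring distribution $\mathrm{Bin}(D,t)$, and put $b=(t\theta)^3$. Fix $R>2/b$ and $g_0=2R+2$. Balls of radius $R$ in the graph are trees, so $\E T\geq bn$. There are $\Delta n/2$ edges, and changing the state of one of them changes $T$ by an amount bounded in terms of $R$ and $\Delta$. By the bounded differences inequality~\cite{McD89}, the event $T\leq bn/2$ has probability at most $e^{-\gamma n}$, where $\gamma=\gamma(t,\Delta)>0$.
\end{proof}

\section{Proof of the main results}\label{sec:main}
In this section we prove Theorem~\ref{thm:tutte}, and with it Theorem~\ref{thm:main}. We fix $y\in[0,1]$.

\subsection{Absence of zeros}
Let $h$ be a distinguished vertex of $G$. Form $G^\circ$ by splitting $h$ into leaves, one for each edge at $h$, and identify the edges of $G^\circ$ with those of $G$. Part (i) of Theorem~\ref{thm:tutte} rests on the following criterion.

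\begin{proposition}\label{prop:criterion}
Let $z_0>0$, $z\in\mathbb C$ and $\kappa>1$, and put $p=z_0/(1+z_0)$ and $\tau=|z/z_0-1|$. For $v\in V-h$, let $N_v+1$ be the size of the cluster of $v$ in $p$-percolation on $G^\circ$. If
\begin{equation}\label{eq:criterion}
\E\big[\big((1+\tau)^{N_v}-1\big)\kappa^{N_v}\big]\leq1-1/\kappa\qquad\text{for all }v\in V-h,
\end{equation}
then $F_{G,y}(z)\neq0$.
\end{proposition}

\begin{proof}
Order $E$ so that the edges at $h$ are the largest. For $U\subseteq V-h$, let $E_U$ be the set of edges with both ends in $U+h$. Let $\mu_U$ be the probability measure on subsets $A$ of $E_U$ that is proportional to $W(A)z_0^{|A|}$. Put $t=z/z_0$ and
\[
\phi_U=\sum_{A\subseteq E_U}\mu_U(A)\,t^{|A|}.
\]
Then $\phi_\emptyset=1$ and $\phi_{V-h}=F_{G,y}(z)/F_{G,y}(z_0)$, so we must show that $\phi_{V-h}\neq0$. By Lemma~\ref{lem:weights}(b), the $\mu_U$-probability that an edge is present is at most $p$, even conditionally on the states of any other edges.

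Fix $v\in U$. We couple $\mu_U$ and $\mu_{U-v}$, viewing both as measures on subsets of $E_U$. Give the edges $e\in E$ independent uniform labels $\xi_e\in[0,1]$, and call $e$ open if $\xi_e<p$. Start with $B=\{v\}$ and $A=A'=\emptyset$. As long as some unexamined edge of $E_U$ has an endpoint in $B$, examine the smallest such edge $e$, as follows.
\begin{itemize}
\item Add $e$ to $A$ if $\xi_e$ is less than the $\mu_U$-probability that $e$ is present, conditional on the decisions made for $A$ so far.
\item Add $e$ to $A'$ by the same rule, using $\mu_{U-v}$ and the decisions made for $A'$.
\item If $e$ is open, add its endpoints other than $h$ to $B$.
\end{itemize}
From now on $B$, $A$ and $A'$ denote the final sets. Only open edges enter $A$ and $A'$. So, almost surely, $A$ and $A'$ are forests inside the cluster of $v$ in $G^\circ$, and
\begin{equation}\label{eq:sizes}
|A|,\ |A'|,\ |B|-1\ \leq\ N_v .
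\end{equation}

The unexamined edges of $E_U$ are exactly those of $E_{U\setminus B}$, and $V(A),V(A')\subseteq B+h$. By Lemma~\ref{lem:weights}(c), under both $\mu_U$ and $\mu_{U-v}$ the conditional law of the unexamined edges, given the decisions made, is $\mu_{U\setminus B}$. The choice of the next edge to examine depends only on the labels already seen. Hence adding a sample of $\mu_{U\setminus B}$ to $A$ produces a sample of $\mu_U$, and adding it to $A'$ produces a sample of $\mu_{U-v}$. Taking expectations, we obtain
\begin{equation}\label{eq:identity}
\phi_U-\phi_{U-v}=\E\big[\big(t^{|A|}-t^{|A'|}\big)\phi_{U\setminus B}\big].
\end{equation}

We now prove by induction on $|U|$ that $\phi_U\neq0$ and that $|\phi_{U-v}|\leq\kappa|\phi_U|$ for all $v\in U$. There is nothing to prove when $U=\emptyset$, so let $v\in U$. Removing the vertices of $B-v$ from $U-v$ one at a time, the induction hypothesis and \eqref{eq:sizes} give
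\[
|\phi_{U\setminus B}|\leq\kappa^{N_v}|\phi_{U-v}| .
\]
For integers $0\leq i\leq j\leq N_v$ we have $|t^j-t^i|\leq(1+\tau)^j-(1+\tau)^i\leq(1+\tau)^{N_v}-1$. So \eqref{eq:identity} and \eqref{eq:criterion} yield
\[
|\phi_U-\phi_{U-v}|\leq(1-1/\kappa)\,|\phi_{U-v}| .
\]
Thus $|\phi_U|\geq|\phi_{U-v}|/\kappa>0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}(i)]
Let $h$ be a vertex of largest degree, so that $G^\circ$ has maximum degree at most $\Delta$. In the notation of Proposition~\ref{prop:criterion} we have $Dp\leq1-\eps$ and
\[
Dp\tau=\frac{D|z-z_0|}{1+z_0}\leq\frac{\eps^3}{50}.
\]
By Lemma~\ref{lem:cluster}, condition \eqref{eq:criterion} holds with $\kappa=1+\eps^2/10$.
\end{proof}

The criterion depends on the graph only through its percolation clusters, so it gives more for lattices.

\begin{corollary}\label{cor:lattice}
Let $\mathbb G$ be an infinite, connected, locally finite, vertex-transitive graph with bond percolation threshold $p_c$. Every $q_0<1-1/p_c$ has a neighbourhood that contains no chromatic zero of any finite subgraph of $\mathbb G$.
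\end{corollary}

\begin{proof}
Take $z_0=-1/q_0$, so that $p=1/(1-q_0)<p_c$. Let $N+1$ be the size of the cluster of a vertex in $p$-percolation on $\mathbb G$. Below $p_c$ the cluster size has an exponential tail~\cite{AV08}, so $\E\kappa^{2N}<\infty$ for some $\kappa>1$. By dominated convergence, $\E[((1+\tau)^N-1)\kappa^N]\to0$ as $\tau\to0$. Now apply Proposition~\ref{prop:criterion} to a finite subgraph, with a new isolated vertex as $h$.
\end{proof}

For the square lattice, where $p_c=1/2$ (see~\cite{Gri99}), this covers all $q_0<-1$.

\subsection{Accumulation of zeros}
For the converse we construct graphs of large girth whose percolation threshold is at a prescribed point.

\begin{proof}[Proof of Theorem~\ref{thm:tutte}(ii)]
Write $p(z)=z/(1+z)$. By assumption, $\alpha=1/(Dp(z_0))$ lies in $(0,1]$. Suppose for a contradiction that an open disc $\Omega$, with centre $z_0$ and radius less than $z_0$, contains no zero of $F_{G,y}$ for any graph $G$ of maximum degree at most $\Delta$ and girth at least $g$. Fix real points $z_1<z_0<z_2$ of $\Omega$.

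Let $H_k$ be $\Delta$-regular graphs with $n_k$ vertices and girth $g_k\to\infty$~\cite{ES63}. Let $G_k$ be the random spanning subgraph of $H_k$ that keeps each edge independently with probability $\alpha$, and put
\[
\Phi_k(z)=F_{G_k,y}(z)/(1+z)^{|E(G_k)|}.
\]
By Lemma~\ref{lem:weights}(a), for $z>0$ the number $\Phi_k(z)$ is the expectation of $W(\omega)$, where $\omega$ is the set of open edges in $p(z)$-percolation on $G_k$. By Lemma~\ref{lem:weights}(b), $\Phi_k$ is at most $1$ and is non-increasing on $(0,\infty)$. If we also average over $G_k$, then $\omega$ is distributed as $\alpha p(z)$-percolation on $H_k$.

Consider first $z=z_1$, so that $\alpha p(z_1)<1/D$. Let $\delta_v$ be the probability, given $G_k$, that the cluster of $v$ has at least $g_k$ vertices. If every cluster has fewer than $g_k$ vertices, then $\omega$ is a forest with no active edge, and $W(\omega)=1$. Harris's inequality~\cite{Gri99} therefore gives $\Phi_k(z_1)\geq\prod_v(1-\delta_v)$. Since $1-\delta_v\geq(1-p(z_1))^\Delta$, we get
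\[
0\leq-\log\Phi_k(z_1)\leq(1-p(z_1))^{-\Delta}\sum_v\delta_v .
\]
Domination by a subcritical branching process shows that $\E\delta_v\to0$ uniformly in $v$. Hence $\Phi_k(z_1)^{1/n_k}\to1$ in probability.

Next consider $z=z_2$, so that $\alpha p(z_2)>1/D$. Since $W\leq1$ and $W$ vanishes outside the forests, Lemma~\ref{lem:super} gives $\E\Phi_k(z_2)\leq e^{-\gamma n_k}$ for large $k$. By Markov's inequality, $\Phi_k(z_2)^{1/n_k}\leq e^{-\gamma/2}$ with probability tending to $1$.

We can therefore fix outcomes $G_k$ such that $\Phi_k(z_1)^{1/n_k}\to1$ and $\Phi_k(z_2)^{1/n_k}\leq e^{-\gamma/2}$ for large $k$. For large $k$ the function $\Phi_k$ has no zero in $\Omega$, so it has a holomorphic $n_k$-th root there that is positive on $\Omega\cap\mathbb R$. These roots are uniformly bounded, since $|F_{G_k,y}(z)|\leq(1+|z|)^{\Delta n_k/2}$ and $|1+z|\geq 1$ on $\Omega$. By monotonicity they tend to $1$ at every real $z\leq z_1$ in $\Omega$. By Vitali's theorem they tend to $1$ throughout $\Omega$, which contradicts the bound at $z_2$.
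\end{proof}

\section{Zeros to the left of $-\Delta$}\label{sec:left}
In this section we prove Theorem~\ref{thm:left}. For $p\in(0,1)$, fix a sequence $(G_n)$ of $n$-vertex graphs with the following two properties: the maximum degree of $G_n$ is $(p+o(1))n$, and every fixed graph $H$ has $(p^{|E(H)|}+o(1))n^{|V(H)|}$ labelled copies in $G_n$. The random graphs $G(n,p)$ have these properties almost surely. Define
\[
I(\lambda)=\sum_{k\geq0}(1-p)^{\binom k2}\frac{\lambda^k}{k!}\qquad\text{and}\qquad\rho(\lambda)=\frac{\lambda I'(\lambda)}{I(\lambda)} .
\]
The function $I$ is entire, and $\rho$ is meromorphic with $\rho(\lambda)=\lambda+O(\lambda^2)$.

\subsection{The virial series}
We regard a single edge as a $2$-connected graph. Consider the formal power series
\[
\mathcal B(w)=\sum_{k\geq2}\frac{w^k}{k!}\sum_{H}(-p)^{|E(H)|},
\]
where the inner sum is over the $2$-connected graphs on $\{1,\dots,k\}$. Since $(1-p)^{\binom k2}$ is the sum of $(-p)^{|E(H)|}$ over all graphs $H$ on $\{1,\dots,k\}$, the series $\rho$ is the exponential generating function of rooted connected graphs with these weights. The decomposition of a rooted connected graph into blocks gives Mayer's classical identity (see for example~\cite{Ler04})
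\begin{equation}\label{eq:mayer}
\rho(\lambda)=\lambda\exp\big(\mathcal B'(\rho(\lambda))\big).
\end{equation}

\begin{lemma}\label{lem:coefficients}
Let $q_1,\dots,q_n$ be the chromatic zeros of $G_n$. As $n\to\infty$, each Taylor coefficient at $0$ of
\[
f_n(w)=\frac1n\sum_{i=1}^n\log\Big(1-\frac{q_iw}{n}\Big)
\]
tends to the corresponding coefficient of $\mathcal B(w)/w$.
\end{lemma}

\begin{proof}
For $S\subseteq E(G_n)$, let $\ell(S)=\log\sum_{S'\subseteq S}(-1)^{|S'|}q^{-r(S')}$, a formal power series in $1/q$. Thus $nf_n(w)$ is $\ell(E(G_n))$ evaluated at $q=n/w$. Expanding the logarithm gives $\ell(S)=\sum_{\emptyset\neq S'\subseteq S}\psi(S')$, where
\[
\psi(S)=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\sum_{\substack{S_1,\dots,S_j\neq\emptyset\\ S_1\cup\dots\cup S_j=S}}\ \prod_{i=1}^j(-1)^{|S_i|}q^{-r(S_i)} .
\]
Suppose that the graph $(V(S),S)$ is not $2$-connected. Then $S$ splits into two non-empty parts with at most one common vertex. On subsets of $S$ the function $\ell$ is additive over these parts, and M\"obius inversion gives $\psi(S)=0$.

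Suppose instead that it is $2$-connected. Then $r(S')+r(S\setminus S')>r(S)$ whenever $\emptyset\neq S'\subsetneq S$. By subadditivity of $r$, every term with $j\geq2$ has $\sum_ir(S_i)>r(S)$. Hence
\[
\psi(S)=(-1)^{|S|}q^{-(|V(S)|-1)}+\text{higher powers of }1/q .
\]

It follows that the coefficient of $q^{-k}$ in $\ell(E(G_n))$ is the sum of $(-1)^{|S|}$ over the $2$-connected subgraphs $S$ with $k+1$ vertices, plus a contribution $O_k(n^k)$ from subgraphs with fewer vertices. After division by $n^{k+1}$, this tends to the coefficient of $w^{k+1}$ in $\mathcal B(w)$.
\end{proof}

For $b>0$, let $K_b=\{u\in\mathbb C:|u|\leq8,\ \re u\geq-b\}$, and let
\[
\mathcal D_b=\{0\}\cup\{w\neq0:1/w\notin K_b\}.
\]
Since $K_b$ is compact, convex and contains $0$, the set $\mathcal D_b$ is open and connected.

\begin{lemma}\label{lem:transfer}
Suppose that, for infinitely many $n$, all chromatic zeros of $G_n$ have real part at least $-bn$. Then there is a holomorphic function $X$ on $\mathcal D_b$, real on $\mathcal D_b\cap\mathbb R$, such that $X(\rho(\lambda))=\lambda$ for all $\lambda$ near $0$.
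\end{lemma}

\begin{proof}
We consider only these values of $n$. Sokal's bound~\cite{Sok01} gives $|q_i|\leq8n$, so $q_i/n\in K_b$ for all $i$. If $u\in K_b$ and $w\in\mathcal D_b$, then $1-uw\notin(-\infty,0]$, since otherwise $1/w$ would lie on the segment from $0$ to $u$. So, with the principal logarithm, the functions $f_n$ are holomorphic and locally uniformly bounded on $\mathcal D_b$, and they are real at real points. By Montel's theorem and Lemma~\ref{lem:coefficients}, they converge to a holomorphic function $f$ with Taylor series $\mathcal B(w)/w$. By \eqref{eq:mayer}, the function $X(w)=w\exp(-(wf(w))')$ has the required properties.
\end{proof}

\subsection{The Airy limit}
We will contradict Lemma~\ref{lem:transfer} by finding a path that starts at $0$, passes around some negative zeros of $I$, and returns to the real axis, while $\re(1/\rho)$ stays below $-p$. The first part of the path is a real segment.

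\begin{lemma}\label{lem:segment}
If $0<t<1/(ep)$, then $I(-t)>0$ and $0<-\rho(-t)<et$.
\end{lemma}

\begin{proof}
Put $R(t)=I'(-t)/I(-t)$, so that $R(0)=1$ and $\rho(-t)=-tR(t)$. We have $I'(\lambda)=I((1-p)\lambda)$. Hence, as long as $I$ is positive on $[-t,0]$,
\[
R(t)=\frac{I(-(1-p)t)}{I(-t)}=\exp\Big(\int_{(1-p)t}^tR(u)\,du\Big)>0 .
\]
The function $I(-t)=\exp(-\int_0^tR)$ cannot reach zero while $R\leq e$. If $t<1/(ep)$ were the first point with $R(t)=e$, the displayed formula would give $R(t)\leq e^{ept}<e$. So there is no such point.
\end{proof}

The rest of the path lies close to $-1/(ep)$. Write $1-p=e^{-s}$ and $\sigma=(2s)^{1/3}$, and set
\[
\lambda_s(\zeta)=-\frac{1-\sigma^2\zeta/2}{s\,e^{1+s/2}},\qquad m(\zeta)=-\frac{\Ai'(\zeta)}{\Ai(\zeta)},
\]
where $\Ai$ is the Airy function.

\begin{lemma}\label{lem:airy}
There are constants $C_s>0$ such that $I(\lambda_s(\zeta))=C_se^{\zeta/\sigma}J_s(\zeta)$, where $J_s\to\Ai$ locally uniformly on $\mathbb C$ as $s\to0$. Moreover, uniformly on compact sets that contain no zero of $\Ai$,
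\begin{equation}\label{eq:rhoscaling}
\frac1{p\,\rho(\lambda_s(\zeta))}=-1-\sigma m(\zeta)+o(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
From $e^{-sk^2/2}=(2\pi s)^{-1/2}\int_{\mathbb R}e^{ikt-t^2/(2s)}\,dt$ we obtain
\[
I(\lambda)=\frac1{\sqrt{2\pi s}}\int_{\mathbb R}\exp\Big(-\frac{t^2}{2s}+\lambda e^{s/2}e^{it}\Big)\,dt .
\]
The integrand has Gaussian decay in horizontal strips, so we may integrate over any horizontal line. Substitute $\lambda=\lambda_s(\zeta)$ and $t=\sigma v-i$, with $v\in\mathbb R+i$. Writing $\omega(\theta)=1+i\theta-\theta^2/2-e^{i\theta}$ and using $s=\sigma^3/2$, we get the stated formula with $C_s=2\pi\sigma(2\pi s)^{-1/2}e^{-1/(2s)}$ and
\[
J_s(\zeta)=\frac1{2\pi}\int_{\mathbb R+i}\exp\Big(\frac{2\omega(\sigma v)}{\sigma^3}+\zeta\,\frac{e^{i\sigma v}-1}{\sigma}\Big)\,dv .
\]
As $\sigma\to0$ the exponent tends to $iv^3/3+i\zeta v$. For $v=a+i$ and $\sigma\leq1$, the inequality $\cos x\geq1-x^2/2$ gives
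\[
\re\omega(\sigma v)\leq\Big(1-\sigma+\frac{\sigma^2}2-e^{-\sigma}\Big)-(1-e^{-\sigma})\frac{\sigma^2a^2}{2}\leq\frac{\sigma^3}6-\frac{\sigma^3a^2}4 .
\]
Also $|e^{i\sigma v}-1|\leq\sigma|v|$. So the integrand is bounded in modulus by $\exp(1/3-a^2/2+|\zeta||v|)$. By dominated convergence, locally uniformly in $\zeta$,
\[
J_s(\zeta)\to\frac1{2\pi}\int_{\mathbb R+i}e^{iv^3/3+i\zeta v}\,dv=\Ai(\zeta).
\]
Taking logarithmic derivatives with respect to $\zeta$, we find
\[
s\,\rho(\lambda_s(\zeta))=-\Big(1-\frac{\sigma^2\zeta}2\Big)\Big(1+\sigma\frac{J_s'(\zeta)}{J_s(\zeta)}\Big).
\]
Since $J_s'\to\Ai'$ locally uniformly and $p/s=1+O(\sigma^3)$, this implies \eqref{eq:rhoscaling}.
\end{proof}

\begin{lemma}\label{lem:path}
There is a path in $\mathbb C$ along which $\Ai\neq0$ and $\re m>0$, and which joins a point $\zeta_1>0$ to a point $\zeta_0<0$ with $\Ai(\zeta_0)<0$.
\end{lemma}

\begin{proof}
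We use the standard asymptotics of the Airy function \cite[\S9.7]{DLMF}. As $|\zeta|\to\infty$ with $|\arg\zeta|\leq5\pi/6$, we have $\Ai(\zeta)\neq0$ and $m(\zeta)=\zeta^{1/2}(1+o(1))$. As $|x|\to\infty$ with $|\arg x|\leq\pi/6$, we have, for $\xi=\frac23x^{3/2}$ and $\beta=\xi-\pi/4$,
\begin{align*}
\Ai(-x)&=\pi^{-1/2}x^{-1/4}\big(\cos\beta+O\big((|\cos\beta|+|\sin\beta|)/|\xi|\big)\big),\\
\Ai'(-x)&=\pi^{-1/2}x^{1/4}\big(\sin\beta+O\big((|\cos\beta|+|\sin\beta|)/|\xi|\big)\big).
\end{align*}

Let $j$ be a large odd integer, and consider the curve $\zeta=-x$ given by $\xi=\pi j-i\eta$ for $0\leq\eta\leq\pi j$. It starts at a point $\zeta_0<0$ with $\Ai(\zeta_0)<0$, and it ends at a point with argument $5\pi/6$. Along the curve,
\[
-\tan\beta=\operatorname{sech}2\eta+i\tanh2\eta ,
\]
which has modulus $1$, so $\Ai$ does not vanish there. Also $x^{1/2}=|x|^{1/2}e^{-i\vartheta}$, where $\vartheta=\frac13\arctan\frac{\eta}{\pi j}$ lies in $[\frac{\eta}{12j},\frac\pi{12}]$. Therefore
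\[
|x|^{-1/2}\re m(-x)=\cos\vartheta\,\operatorname{sech}2\eta+\sin\vartheta\,\tanh2\eta+O(1/j).
\]
The first two terms on the right are non-negative. If $\eta\leq\frac14\log j$, the first is at least $\frac12j^{-1/2}$. Otherwise the second is at least $(\log j)/(200j)$. So $\re m>0$ along the curve when $j$ is large.

We continue from the end of the curve along a circular arc centred at $0$, through the upper half-plane, to a point $\zeta_1>0$. On this arc $m(\zeta)=\zeta^{1/2}(1+o(1))$ has positive real part.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:left}]
Let $\gamma$ be the path from Lemma~\ref{lem:path}. By Lemma~\ref{lem:airy}, we can fix $s>0$ so small that the following hold:
\begin{itemize}
\item $I\neq0$ and $\re(1/\rho)<-p$ along $\lambda_s(\gamma)$;
\item the real point $\lambda_0=\lambda_s(\zeta_0)$ satisfies $I(\lambda_0)<0$;
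\item the real point $\lambda_1=\lambda_s(\zeta_1)$ is negative.
\end{itemize}
Since $p<s$ and $\zeta_1>0$, we have $|\lambda_1|<1/(ep)$. By Lemma~\ref{lem:segment}, $I>0$ and $1/\rho\leq-1/(e|\lambda_1|)<-p$ on $[\lambda_1,0)$.

Let $\Gamma$ be the path from $0$ to $\lambda_0$ that consists of the segment from $0$ to $\lambda_1$ followed by $\lambda_s(\gamma)$. By the above and the compactness of $\gamma$, there is $c\in(0,1)$ such that $\re(1/\rho)<-b$ on $\Gamma\setminus\{0\}$, where $b=(1+2c)p$. In particular, $\rho$ is holomorphic near $\Gamma$ and $\rho(\Gamma)\subseteq\mathcal D_b$.

We claim that for all large $n$ the graph $G_n$ has a chromatic zero with real part less than $-bn$. If not, Lemma~\ref{lem:transfer} provides a function $X$ on $\mathcal D_b$. The identity $X(\rho(\lambda))=\lambda$ continues analytically along $\Gamma$, so $X(w_0)=\lambda_0$, where $w_0=\rho(\lambda_0)$. The number $w_0$ is real and $1/w_0<-b$, so $[w_0,0]\subseteq\mathcal D_b$. On this interval the continuous real function $I(X(w))$ changes sign, since it equals $1$ at $0$ and $I(\lambda_0)<0$ at $w_0$. Hence $X(w_*)$ is a zero of $I$, and thus a pole of $\rho$, for some $w_*\in\mathcal D_b$.

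As $X$ is not constant, the meromorphic function $\rho\circ X$ has a pole at $w_*$. But $\rho(X(w))=w$ near $0$, and therefore on all of the connected set $\mathcal D_b$. This contradiction proves the claim.

Finally, given a large $\Delta$, take $n=\lfloor\Delta/((1+c/2)p)\rfloor$. Then $G_n$ has maximum degree at most $\Delta$. Since $1+2c>(1+c)(1+c/2)$, we also have $bn>(1+c)\Delta$.
\end{proof}

\section{Concluding remarks}
We close with some questions that our results leave open.

\subsubsection*{The positive axis}
Theorem~\ref{thm:tutte} uses the positivity of the weights $W(A)z_0^{|A|}$, which is lost for $q>0$. For integer $q>\Delta$ the proper colourings provide a probability measure, but we do not know of a substitute when $q$ is not an integer. Even the statement that $\chi_G(q)>0$ for all real $q>\Delta$ remains open.

\subsubsection*{Testing Sokal's conjecture}
The argument of Lemma~\ref{lem:transfer} applies equally to a right half-plane. A singularity of the virial series of a suitable dense graph sequence could therefore disprove Sokal's conjecture. The natural candidates are random bipartite graphs, for which a quartic integral should take the place of the Airy function. A non-rigorous calculation puts the first singularity just on the side allowed by the conjecture.

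\subsubsection*{The shape of the zero-free region}
The region in Theorem~\ref{thm:tutte}(i) narrows to a cusp at $q=2-\Delta$, while Theorem~\ref{thm:left} rules out a half-plane. Is there a zero-free sector with vertex $2-\Delta$ whose angle does not depend on $\Delta$? It would also be interesting to find the supremum of the constants $c$ for which Theorem~\ref{thm:left} holds.

\subsubsection*{Large girth}
The graphs used for Theorem~\ref{thm:left} are dense and contain many short cycles. We do not know whether the theorem holds for graphs of girth at least five. This is related to the problem, posed in~\cite{JPR24}, of finding the optimal zero-free disc for graphs of large girth.

\end{document}
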